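\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\setlist[enumerate,1]{label=\textup{(\alph*)}}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\let\ol\overline
\let\ul\underline
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Brk}{Brk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\title{Density and approximation in Brauer's theorem on forms}
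\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be an infinite Brauer field. Bik, Draisma and Snowden proved that the rational zeros of $r$ forms of degree at most $d$ over $k$ are Zariski dense once the strength of the forms exceeds a threshold. We give two bounds for this threshold. The first has exactly the exponents of Wooley's bound for the existence of a single zero. It improves a bound of Lampert and, in terms of Birch rank, holds in every characteristic. The second, valid in characteristic $0$ or $>d$, is polynomial in a Brauer constant of the field $k$ itself. Over every infinite $(C_i)$ field of such characteristic it gives a Birch rank threshold that is singly exponential in a power of $d$, rather than doubly exponential in $d$. At the same thresholds we prove weak approximation, and strong approximation over any Dedekind domain with fraction field $k$.
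\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Results}

Brauer \cite{Brauer} showed that if diagonal equations in many variables can be solved over a field, then so can all systems of homogeneous equations in many variables. Bik, Draisma and Snowden \cite{BDS} showed that, for systems of large enough strength, the solutions are Zariski dense. This paper compares the costs of these two statements. We find that density, and even strong approximation, costs little more than the existence of one solution.

Call a system of forms \emph{anisotropic} if $0$ is its only rational zero.

\begin{definition}
For a field $k$, let $N_k(e)$ be the supremum of the number of variables of an anisotropic diagonal form of degree $e$. Let $\nu_k(d,r)$ be the same supremum for anisotropic systems of at most $r$ arbitrary forms of degree at most $d$. The field is a \emph{Brauer field} if every $N_k(e)$ is finite.
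\end{definition}

Brauer's theorem says that every $\nu_k(d,r)$ is then finite. The best bound we know of that applies to all Brauer fields is due to Wooley \cite{Wooley}: an anisotropic system of $r$ forms of degree $d$ has at most
\begin{equation} \label{eq:wooley}
2r^{2^{d-1}} N_k(d)^{2^{d-2}} \prod_{e=2}^{d-1} (N_k(e)+1)^{2^{e-2}}
\end{equation}
variables.

Fix an infinite Brauer field $k$ and an integer $d \ge 2$, and put $N=\max_{e \le d} N_k(e)$. Let $\ul{f}=(f_1,\ldots,f_r)$ be forms of degree at most $d$ on $V=k^n$. For $a \in k^r$, let $Z_a$ be the variety defined by $\ul{f}=a$. A point of $Z_a$ is \emph{regular} if the differentials of the $f_i$ are linearly independent there.

\begin{definition} \label{def:abundant}
The tuple $\ul{f}$ is \emph{abundant} if the following hold for every $a \in k^r$.
\begin{enumerate}
\item (Density.) The set $Z_a(k)$ is non-empty and Zariski dense in $Z_a$.
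\item (Weak approximation.) Let $\Sigma$ be a finite set of inequivalent non-trivial absolute values of $k$. For $v \in \Sigma$, let $z_v$ be a regular point of $Z_a$ over the completion $k_v$. Then there are points of $Z_a(k)$ arbitrarily close to all the $z_v$.
\item (Strong approximation.) Suppose moreover that $\Sigma$ is a set of primes of a Dedekind domain $\cO$ with fraction field $k$, and that $Z_a$ has a regular point in $\cO_v^n$ for each prime $v \notin \Sigma$. Then the points in (b) can be taken integral at all primes outside $\Sigma$.
\end{enumerate}
\end{definition}

The conclusion of \cite[Theorem~1.4]{BDS} is (a) for $a=0$. Part (c) with $\Sigma=\emptyset$ is a Hasse principle for solutions in $\cO^n$.

We write $\str(\ul{f})$ for the strength and $\Brk(\ul{f})$ for the Birch rank; see \S \ref{ss:rank}. Put
\begin{displaymath}
C(d,r) = 2r^{2^{d-1}} \prod_{e=2}^{d} \big(4e^2 N_k(e)\big)^{2^{e-2}} \le (4d^2rN)^{2^{d-1}}.
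\end{displaymath}
Our first main theorem is the following.

\begin{theorem} \label{mainthm}
The tuple $\ul{f}$ is abundant in each of the following cases:
\begin{enumerate}
\item $k$ has characteristic $0$ or $>d$, and $\str(\ul{f})>C(d,r)$;
\item $k$ has any characteristic $p>0$, and $\Brk(\ul{f})>2d^{\mu} C(d,r)$, where $[k:k^p]=p^{\mu}$.
\end{enumerate}
\end{theorem}

Over a Brauer field, $p^{\mu} \le N_k(p)$ is finite, and large strength forces large Birch rank \cite[\S 2.6, \S 3.4]{BDS}. So the theorem covers all the fields treated in \cite[Theorem~1.4]{BDS}.

The exponents of $r$ and of each $N_k(e)$ in $C(d,r)$ are those of \eqref{eq:wooley}. The best earlier threshold is due to Lampert \cite{Lampert}. For $r$ forms of degree $d$, in characteristic $0$ or $>d$, he obtains density when the Birch rank exceeds
\begin{displaymath}
r^{2^{d-1}}\, 2^{(2\varphi)^{d-2}} \prod_{e=2}^d (N_k(e)+11)^{2^{d-2}\varphi^{d-e-1}+2^{e-2}+4}, \qquad \varphi=\tfrac{1+\sqrt5}{2}.
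\end{displaymath}
Here the exponents grow like $(1+\sqrt5)^d$ rather than $2^d$.

For particular fields, $\nu_k$ can be far smaller than \eqref{eq:wooley} suggests. Our second main theorem turns any bound in Brauer's theorem over $k$ into a density threshold over $k$.

\begin{theorem} \label{mainthm2}
Suppose $k$ has characteristic $0$ or $>d$, and put $\nu=\nu_k\big(d-1,(8d^4r^2N)^d\big)$. If $\Brk(\ul{f})>(3\nu)^{d-1}$, then $\ul{f}$ is abundant.
\end{theorem}

Recall that a field is $(C_i)$ if, for all $e$, each form of degree $e$ in more than $e^i$ variables has a non-trivial zero.

\begin{corollary}
Let $k$ be an infinite $(C_i)$ field of characteristic $0$ or $>d$. If $\Brk(\ul{f})>(4d^{i+2}r)^{2d^2}$, then $\ul{f}$ is abundant.
\end{corollary}

\begin{proof}
By the Lang--Nagata theorem \cite[Ch.~3]{Greenberg}, $R$ forms of a common degree $D$ in more than $RD^i$ variables have a non-trivial zero. Any form of degree $<d$ has a power of degree $(d-1)!$, so $\nu_k(d-1,R) \le d^{i(d-1)}R$. Since $N \le d^i$, we get $3\nu \le (4d^{i+2}r)^{2d}$.
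\end{proof}

We also record the optimal form of the codimension bound in \cite[Theorem~1.3]{BDS}. It needs only a standard slicing argument.

\begin{proposition} \label{prop:codim}
For any $\ul{f}$, the Zariski closure of $Z_0(k)$ has codimension at most $\nu_k(d,r)$ in $V$. Equality holds for some $V$ and $\ul{f}$.
\end{proposition}

\subsection{Idea of proof}

The proofs in \cite{BDS} and \cite{Lampert} use density itself as the inductive hypothesis, so the auxiliary systems must be kept at high rank. We avoid this. We reduce both theorems to a non-vanishing statement: a form $h$ of high rank does not vanish on all rational zeros of a small but otherwise \emph{arbitrary} system $S$ of lower degree.

For Theorem~\ref{mainthm}, we remove the members of $S$ one at a time. Let $g \in S$ have degree $e$, and assume characteristic $0$. We try to build, from orthogonal vectors, a plane on which $g$ is a nonzero multiple of $xy^{e-1}$ and the other members of $S$ vanish. If this succeeds, the plane can absorb any value of $g$. If it fails, then $g$ vanishes automatically at the rational zeros of the other members that are orthogonal to a certain small subspace. In both cases $g$ can be traded for a few equations of lower degree. In the end, every polynomial vanishing on the rational zeros of $S$ lies in the ideal of the removed forms. This bounds the strength of $h$. Neither regularization nor the results of \cite{AH} are needed.

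For Theorem~\ref{mainthm2}, we take an anisotropic system of a given shape in as many variables as possible, and add one variable and one linear equation. Linear algebra encodes the resulting anisotropic system in the derivatives of $h$. The corresponding conditions coming from $S$ are fewer, as $S$ has lower degree. By maximality they have a non-trivial solution, and this yields a zero of $S$ at which $h$ is nonzero.

\subsection{Limitations}

One would like the density threshold to be at most a constant multiple of $\nu_k(d,r)$. We do not prove this: Theorem~\ref{mainthm2} loses a power both in the number of equations and in the bound. Nor do we improve \eqref{eq:wooley}. Any threshold that depends only on $d$, $r$ and the $N_k(e)$ gives a bound of the same size in Brauer's theorem in characteristic $0$ (Proposition~\ref{prop:converse}). Thus the exponents in Theorem~\ref{mainthm} cannot be lowered without lowering those in \eqref{eq:wooley}.

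\subsection{Related work}

Lampert, Snowden and Ziegler \cite{LSZ} bound the codimension in Proposition~\ref{prop:codim} by a polynomial in $r$ and $N$, of unspecified degree, in characteristic $0$. Over number fields, the circle method gives approximation theorems at much smaller rank when regular local points are given \cite{Skinner, FM}. Linear comparisons of strength and Birch rank are proved in \cite{BL, CY}.

Several of our tools are borrowed. Orthogonal planes, the operator $D$, the triangular normal form and the use of a small test subspace come from \cite{BDS}; Lemma~\ref{lem:pure} is a more economical version of the construction in \cite[\S 6.2]{BDS}. The count in \S \ref{ss:count} follows Leep--Schmidt \cite{LS} and Wooley \cite{Wooley}, whose scheme Lampert \cite{Lampert} first applied to density. Lemma~\ref{lem:iota} is related to the universality of high rank forms \cite{KZ}, and its proof uses a restriction trick from \cite{Lampert}.

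\subsection{Outline}

Section~\ref{s:prelim} contains preliminaries. In \S \ref{s:red} we reduce both main theorems to Proposition~\ref{prop:key}. Its three parts are proved in \S \ref{s:zero}, \S \ref{s:p} and \S \ref{s:transfer}.

\subsection{Notation and conventions}

The field $k$ is an infinite Brauer field. A \emph{form} is a homogeneous polynomial of a specified positive degree, and $\cP_e(V)$ is the space of homogeneous polynomials of degree $e$ on $V$. A \emph{system} is a finite list $S$ of forms, and $Z(S)$ is its zero locus. Subspaces and linear maps are defined over $k$ unless we say otherwise.

\section{Preliminaries} \label{s:prelim}

\subsection{Strength and Birch rank} \label{ss:rank}

The \emph{strength} of a form $f$ is the least $s$ such that $f$ is a sum of $s$ products of two forms of lower degree. Its \emph{Birch rank} is the codimension of the locus where all its partial derivatives vanish. Both are $\infty$ for a nonzero linear form. For a tuple, each is defined as the minimum over the non-trivial $k$-linear combinations of members of equal degree. The Leibniz rule gives $\Brk(f) \le 2\str(f)$.

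For $f \in \cP_e(V)$, let $Df(v,w)$ be the coefficient of $xy^{e-1}$ in $f(xv+yw)$. Thus $Df=\sum_i v_i\, \partial_i f(w)$ is a form of degree $e$ on $V \oplus V$.

\begin{lemma} \label{lem:D}
We have $\Brk(Df) \ge \Brk(f)$. If $e \ne 0$ in $k$, then $\str(Df) \ge \str(f)$.
\end{lemma}

\begin{proof}
The $\partial_i f(w)$ are among the partial derivatives of $Df$, and $Df(v,v)=ef(v)$.
\end{proof}

\subsection{Anisotropic systems}

\begin{proof}[Proof of Proposition~\ref{prop:codim}]
The closure $Y$ of $Z_0(k)$ is a cone; let $c$ be its codimension. A general $c$-dimensional subspace meets $Y$ only in $0$. As $k$ is infinite, there is such a subspace defined over $k$. The restriction of $\ul{f}$ to it is anisotropic, so $c \le \nu_k(d,r)$. An anisotropic system in $\nu_k(d,r)$ variables gives equality. (The argument also applies when $d=1$.)
\end{proof}

\begin{proposition} \label{prop:converse}
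Suppose $k$ has characteristic $0$, and fix degrees $d_1,\ldots,d_r$ and $C \ge 1$. Assume that over every extension $K$ of $k$ with $N_K(e) \le N_k(e)$ for all $e$, each tuple of these degrees and of strength $>C$ has Zariski dense rational zeros. Then every tuple of these degrees over $k$ in $n \ge 2C+r$ variables has a non-trivial zero.
\end{proposition}

\begin{proof}
Let $K$ be the field of Puiseux series in $t$ over $k$. Each element of $K$ is a constant times an $e$th power, so $N_K(e) \le N_k(e)$. Let $\ul{f}$ be the given tuple, and put $g_i=\sum_{j=1}^n j^i x_j^{d_i}$. Every non-trivial homogeneous combination of the $g_i$ over $\ol{k}$ has at least $n-r+1$ nonzero coefficients, and so has Birch rank $\ge n-r+1$. This lower bound on Birch rank is an open condition on the tuple, so it holds for the generic member $\ul{f}+t\ul{g}$ of the pencil. Hence $\ul{f}+t\ul{g}$ has strength $>C$ over $K$. As $n>r$, it has a non-trivial zero over $K$. The leading coefficient of that zero is a non-trivial zero of $\ul{f}$.
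\end{proof}

\subsection{Orthogonal planes}

Let $T$ be a system on $V$, and let $E \subset V$ be a subspace with basis $u_1,\ldots,u_m$. For $g \in T$, expand
\begin{displaymath}
g(t_1u_1+\cdots+t_mu_m+v)=\sum_{\alpha} t^{\alpha} g_{\alpha}(v).
\end{displaymath}
Let $\partial_E T$ be the system of all $g_{\alpha}$ with $g \in T$ and $0<|\alpha|<\deg g$. A form of degree $e$ contributes at most $m^{e-j}$ forms of degree $j<e$. If $v$ is a zero of $\partial_E T$ with coordinates in a $k$-algebra $A$, then
\begin{equation} \label{eq:orth}
g(u+v)=g(u)+g(v) \qquad \text{for all $g \in T$ and $u \in E \otimes A$.}
\end{equation}
A \emph{plane} is a linear map $P \colon k^2 \to V$, not necessarily injective. It is \emph{$T$-orthogonal} to $E$ if $\partial_E T$ vanishes on $\im P$. Equivalently, \eqref{eq:orth} holds for all $u \in E$ and $v \in \im P$.

Let $\ul{g}$ be a sublist of $T$ consisting of $s$ forms of degree $e$, and write
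\begin{displaymath}
\ul{g}(P(x,y))=\sum_{j=0}^e c_j(P)\, x^jy^{e-j}
\end{displaymath}
with $c_j(P) \in k^{\oplus s}$. Let $q$ be a divisor of $e$ that is $1$ or a power of the characteristic, and let $B \subset k^{\oplus s}$ be a subspace over the field $k^q$ of $q$th powers. Call $P$ \emph{admissible} if the members of $T$ outside $\ul{g}$ vanish on $\im P$, and $c_q(P) \notin B$.

\begin{lemma} \label{lem:pure}
Let $F \subset V$ be a subspace. Suppose that for each subspace $E \supset F$ with $\dim E \le \dim F+2seN_k(e)$, some admissible plane is $T$-orthogonal to $E$. Then some admissible plane $P$ is $T$-orthogonal to $F$ and has $c_j(P)=0$ for all $j \ne q$.
\end{lemma}

\begin{proof}
Put $m=N_k(e)$. Number the $se$ entries of the vectors $c_j$ with $j \ne q$. We prove the following by induction on $i \le se$: for each $E \supset F$ with $\dim E \le \dim F+2(se-i)m$, there is an admissible plane, $T$-orthogonal to $E$, for which the first $i$ entries vanish. The case $i=0$ is the hypothesis, and $i=se$ is the conclusion.

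Assume the statement for $i$, and let $E$ be as in the statement for $i+1$. Choose admissible planes $P_0,\ldots,P_m$ whose first $i$ entries vanish, such that $P_l$ is $T$-orthogonal to $E+\sum_{l'<l} \im P_{l'}$. For any scalars $\alpha_l,\beta_l$, consider
\begin{displaymath}
P(x,y)=\sum_l P_l(\alpha_l x,\beta_l y).
\end{displaymath}
By \eqref{eq:orth}, this plane is $T$-orthogonal to $E$, the members of $T$ outside $\ul{g}$ vanish on it, and $c_j(P)=\sum_l \alpha_l^j\beta_l^{e-j} c_j(P_l)$ for all $j$. In particular its first $i$ entries vanish.

Suppose entry $i+1$ belongs to $c_j$, and let $a_l$ be its value for $P_l$. Choose a non-trivial solution of $\sum_l a_lt_l^e=0$, say with $t_{l_0} \ne 0$. For $\zeta \in k^{\times}$, take
\begin{displaymath}
(\alpha_{l_0},\beta_{l_0})=(\zeta^{e-j}t_{l_0},\zeta^{-j}t_{l_0}), \qquad \alpha_l=\beta_l=t_l \quad (l \ne l_0).
\end{displaymath}
Entry $i+1$ then vanishes for every $\zeta$, while
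\begin{displaymath}
c_q(P)=\zeta^{e(q-j)}\, t_{l_0}^e\, c_q(P_{l_0})+c
\end{displaymath}
with $c$ independent of $\zeta$. As $k$ is infinite and $j \ne q$, two choices of $\zeta$ give different values of $\zeta^{e(q-j)}$. The corresponding vectors $c_q(P)$ differ by a nonzero $k^q$-multiple of $c_q(P_{l_0}) \notin B$. So at least one of them lies outside $B$.
\end{proof}

\section{Reduction to Proposition~\ref{prop:key}} \label{s:red}

\subsection{Set-up}

Let $e \ge 2$ and $\rho \ge 1$ be integers. A system is \emph{$(e,\rho)$-bounded} if its members have degree $<e$, and at most $\rho^{e-j}$ of them have degree $j$. A form $h$ of degree $e$ is \emph{$\rho$-robust} if every $(e,\rho)$-bounded system has a rational zero at which $h$ is nonzero. Put
\begin{displaymath}
L(e,\rho)=2\rho^{2^{e-2}} \prod_{j=2}^{e-1} \big(4jN_k(j)\big)^{2^{j-2}}.
\end{displaymath}

\begin{proposition} \label{prop:key}
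A form $h$ of degree $e \ge 2$ is $\rho$-robust in each of the following cases:
\begin{enumerate}
\item $k$ has characteristic $0$ or $>e$, and $\str(h)>L(e,\rho)$;
\item $k$ has characteristic $p>0$, and $\Brk(h)>2e^{\mu}L(e,\rho)$, where $[k:k^p]=p^{\mu}$;
\item $k$ has characteristic $0$ or $>e$, and $\Brk(h)>(3\nu)^{e-1}$, where $\nu=\nu_k(e-1,(2e^2\rho)^e)$.
\end{enumerate}
\end{proposition}

We grant this for the rest of the section. Index $\ul{f}$ so that its degrees satisfy $d_1 \le \cdots \le d_r$, and consider the following condition.
\begin{itemize}[leftmargin=3em]
\item[$(*)$] The linear members of $\ul{f}$ are linearly independent. For $e \ge 2$ and each non-trivial $k$-linear combination $g$ of the members of degree $e$, the form $Dg$ is $4e^2r^2N_k(e)$-robust.
\end{itemize}

\subsection{A normal form}

\begin{proposition} \label{prop:normal}
Assume $(*)$, and let $F \subset V$ be a subspace of dimension $\le r+2$. After an invertible linear change among the $f_i$ of each degree, there are planes $P_1,\ldots,P_r$ such that
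\begin{equation} \label{eq:normal}
f_i\Big(w+\sum_{j=1}^r P_j(x_j,y_j)\Big)=x_iy_i^{d_i-1}+f_i\Big(w+\sum_{d_j<d_i} P_j(x_j,y_j)\Big)
\end{equation}
for all $i$, identically in $w \in F$ and the $x_j,y_j$.
\end{proposition}

\begin{proof}
Suppose $P_1,\ldots,P_{i-1}$ have been chosen. Put $e=d_i$ and $F'=F+\sum_{j<i} \im P_j$, so that $\dim F' \le 3r$. Let $T$ consist of the members of $\ul{f}$ of degree $\le e$, and let $\ul{g}$ consist of the $s$ members of degree $e$. Take $q=1$, and let $B$ be the span of the vectors $c_1(P_j)$ with $j<i$ and $d_j=e$. This is a proper subspace of $k^{\oplus s}$. We claim that there is an admissible plane $P_i$, $T$-orthogonal to $F'$, with
\begin{displaymath}
\ul{g}(P_i(x,y))=c_1(P_i)\,xy^{e-1}.
\end{displaymath}

If $e=1$, take $P_i(x,y)=xv$ with $\ul{g}(v) \notin B$. If $e \ge 2$, we check the hypothesis of Lemma~\ref{lem:pure}. The subspaces $E$ in question have dimension at most $3r+2reN_k(e) \le M$, where $M=4reN_k(e)$. We need a plane $xv+yw$ on which $\partial_E T$ and the members of $T$ of degree $<e$ vanish. At most $rM^{e-j}$ of these forms have degree $j$, and each imposes $j+1 \le e$ equations of degree $j$ on $(v,w)$. The resulting system on $V \oplus V$ is thus $(e,reM)$-bounded. Let $\lambda$ be a nonzero functional on $k^{\oplus s}$ that kills $B$, and put $g=\lambda \circ \ul{g}$. By $(*)$, the system has a rational zero with $Dg(v,w) \ne 0$. The corresponding plane is admissible, and the claim follows.

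In each degree, the vectors $c_1(P_j)$ form a basis, which a linear change of the forms makes standard. To get \eqref{eq:normal}, use \eqref{eq:orth} to split off the planes $P_j$ with $d_j \ge d_i$, starting from $P_r$. The form $f_i$ vanishes on all of these except $P_i$.
\end{proof}

The normal form gives a polynomial substitute for the implicit function theorem.

\begin{corollary} \label{cor:correct}
Assume $(*)$, let $F \subset V$ have dimension $\le r+2$, and put $\ell=d^r$. There is a polynomial map $\Psi \colon F \times \bA^r \times \bA^1 \to V$ over $k$ such that
\begin{displaymath}
\ul{f}\big(w+y\Psi(w,\epsilon,y)\big)=\ul{f}(w)+y^{\ell}\epsilon.
\end{displaymath}
\end{corollary}

\begin{proof}
The statement is unaffected by invertible linear changes of $\ul{f}$, so we may assume \eqref{eq:normal}. Put $\ell_i=d^{r-i}$ and $y_i=y^{\ell_i}$. Define $x_1,\ldots,x_r$ successively by
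\begin{displaymath}
x_iy_i^{d_i-1}=y^{\ell_0}\epsilon_i+f_i(w)-f_i\Big(w+\sum_{d_j<d_i} P_j(x_j,y_j)\Big).
\end{displaymath}
If $x_j$ is a polynomial divisible by $y^{\ell_j}$ for each $j<i$, then the right side is divisible by $y^{\ell_{i-1}}=y_i^d$. Hence $x_i$ is a polynomial divisible by $y^{\ell_i}$. Now take $\Psi=y^{-1}\sum_j P_j(x_j,y_j)$.
\end{proof}

\subsection{Density and approximation}

\begin{proposition} \label{prop:abundant}
If $(*)$ holds, then $\ul{f}$ is abundant.
\end{proposition}

\begin{proof}
Fix $a \in k^r$. For a subspace $F$ of dimension $\le r+2$, Corollary~\ref{cor:correct} gives a morphism
\begin{displaymath}
\psi \colon F \times \bG_m \to Z_a, \qquad \psi(w,y)=w+y\Psi\big(w,\,y^{-\ell}(a-\ul{f}(w)),\,y\big).
\end{displaymath}
In particular $Z_a(k)$ contains a point $z^0$. If $z$ is a point of $Z_a \cap F$ over an extension field, then $\psi(z,y)=z+y\Psi(z,0,y)$ is a polynomial in $y$ with constant term $z$.

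(a) Let $Y$ be the closure of $Z_a(k)$. The $k$-points of $F \times \bG_m$ are dense, so $\psi$ maps into $Y$. Setting $y=0$ in the polynomial $\psi(z,y)$ shows that $Z_a \cap F \subset Y$. Suppose that a component $X$ of $Z_a$ over $\ol{k}$ is not contained in $Y$, and let $c \le r$ be its codimension in $V$. A general affine subspace of dimension $c$ meets $X$ and misses $X \cap Y$. We can choose one defined over $k$, and its linear span $F$ gives a contradiction.

(b) For $v \in \Sigma$, choose $r$ vectors over $k_v$ whose images under the differential of $\ul{f}$ at $z_v$ are linearly independent. By weak approximation in $k$, choose $u_0,\ldots,u_r \in V$ close to $z_v$ and to these vectors, for all $v$ at once. By the implicit function theorem over $k_v$, the equation $\ul{f}(u_0+\sum_j t_ju_j)=a$ has a solution $t \in k_v^r$ near $0$. Thus, after moving each $z_v$ slightly, we may assume that $z_v \in F \otimes k_v$, where $F$ is the span of $u_0,\ldots,u_r$ and $z^0$.

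Choose $y \in k^{\times}$ so small at each $v \in \Sigma$ that $\psi(z_v,y)$ lies in the prescribed open neighborhood of $z_v$. Then choose $w \in F$ so close to each $z_v$ that $\psi(w,y)$ lies there too.

(c) First add to $\Sigma$ the primes at which $z^0$ is not integral, using the given regular integral points and the neighborhoods $\cO_v^n$. Choose $F$ as in (b), and fix a basis of $F$ and a map $\Psi$. Next enlarge $\Sigma$ so that, outside $\Sigma$, the following are integral: this basis, the coordinates of $z^0$ in it, the vector $a$, and the coefficients of $\ul{f}$ and $\Psi$. At the new primes, take $z_v=z^0 \in F$ and the neighborhood $\cO_v^n$.

Now proceed as in (b), with $y \in \cO$. By the Chinese remainder theorem, we can choose $w$ so that, in addition, its coordinates are integral outside $\Sigma$, and it is very close to $z^0$ at the primes outside $\Sigma$ that divide $y$. Then $y^{-\ell}(a-\ul{f}(w))$ is integral outside $\Sigma$, and hence so is $\psi(w,y)$.
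\end{proof}

\subsection{Proof of Theorems~\ref{mainthm} and~\ref{mainthm2}}

Each of the hypotheses makes the linear members of $\ul{f}$ independent. For $2 \le e \le d$ and $\rho=4e^2r^2N_k(e)$, we have
\begin{displaymath}
L(e,\rho) \le C(d,r), \qquad (2e^2\rho)^e \le (8d^4r^2N)^d.
\end{displaymath}
So $(*)$ follows from Lemma~\ref{lem:D} and the relevant part of Proposition~\ref{prop:key}. Proposition~\ref{prop:abundant} completes the proof.

\section{Proof of Proposition~\ref{prop:key}: the strength bound} \label{s:zero}

The first two subsections hold in every characteristic, and are used again in \S \ref{s:p}.

\subsection{Removing one form}

\begin{lemma} \label{lem:remove}
Let $S$ be a system, let $g \in S$ have degree $e$, and let $S'$ be $S$ with $g$ deleted. Let $q$ be the largest power of the characteristic dividing $e$, with $q=1$ in characteristic $0$. There are a subspace $E$ of dimension $\le 2(e+1)N_k(e)$, planes $P_1,\ldots,P_s$ with images in $E$, and $k^q$-linearly independent elements $b_1,\ldots,b_s \in k$, with $s \ge 0$, such that:
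\begin{enumerate}[(i)]
\item at $\sum_i P_i(x_i,y_i)$, the system $S'$ vanishes and $g$ takes the value $\sum_i b_ix_i^qy_i^{e-q}$;
\item every rational zero $v$ of $S^+=S' \cup \partial_E S$ satisfies $g(v) \in \sum_i k^qb_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider sequences of planes $P_1,\ldots,P_s$ with the following properties: each is $S$-orthogonal to the sum of the images of its predecessors, $S'$ vanishes on each, and $g \circ P_i=b_ix^qy^{e-q}$ with the $b_i$ linearly independent over $k^q$. Such a sequence satisfies (i). Also $\sum_i b_it_i^e$ is anisotropic, so $s \le N_k(e)$.

Take a longest such sequence, and put $F=\sum_i \im P_i$ and $B=\sum_i k^qb_i$. The conclusion of Lemma~\ref{lem:pure}, for $T=S$ and $\ul{g}=(g)$, is false by maximality. So there is a subspace $E \supset F$ of dimension at most $2s+2eN_k(e)$ to which no admissible plane is $S$-orthogonal.

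Let $v$ be a rational zero of $S^+$. The plane $(x,y) \mapsto (x+y)v$ is $S$-orthogonal to $E$, and $S'$ vanishes on it. Since it is not admissible, $\binom{e}{q}g(v) \in B$. By the choice of $q$, the binomial coefficient is a nonzero element of the prime field. This proves (ii).
\end{proof}

We say that $S^+$ is obtained from $S$ by \emph{removing} $g$.

\subsection{Counting removals} \label{ss:count}

\begin{lemma} \label{lem:count}
An $(e,\rho)$-bounded system can be turned into the empty system by at most $L(e,\rho)$ removals. All the removed forms have degree $<e$.
\end{lemma}

\begin{proof}
Let $j \ge 2$, and consider a $(j+1,\sigma)$-bounded system. Remove its forms of degree $j$ in turn; there are at most $\sigma$, and no new ones appear. Put $m=2(j+1)N_k(j)$. Suppose that before a removal there are at most $\sigma b^{j-i}$ forms of each degree $i$. Afterwards there are at most
\begin{displaymath}
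\sum_{l=i}^j \sigma b^{j-l}m^{l-i} \le \sigma(b+m)^{j-i}.
\end{displaymath}
We start with $b=\sigma$, so we end with $b \le (m+1)\sigma$. As $m+1 \le 4jN_k(j)$, the resulting system is $(j,4jN_k(j)\sigma^2)$-bounded.

A $(2,\sigma)$-bounded system is linear, and is emptied by at most $\sigma$ removals. Put $\rho_e=\rho$ and $\rho_j=4jN_k(j)\rho_{j+1}^2$ for $2 \le j<e$. The total number of removals is then at most $\rho_e+\cdots+\rho_2 \le 2\rho_2=L(e,\rho)$.
\end{proof}

\subsection{Completion of proof}

Write $I(S)$ for the ideal of polynomials over $k$ that vanish on $Z(S)(k)$.

\begin{lemma} \label{lem:ideal}
In the setting of Lemma~\ref{lem:remove}, if $q=1$ then $I(S) \subset I(S^+)+(g)$.
\end{lemma}

\begin{proof}
We have $s \le 1$. If $s=0$, then $Z(S^+)(k) \subset Z(S)(k)$ by (ii), and we are done. Suppose $s=1$, and let $h \in I(S)$. Consider the Laurent polynomial
\begin{displaymath}
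H(v,y)=h\big(v+P_1(-b_1^{-1}y^{1-e}g(v),\,y)\big)=\sum_j H_j(v)y^j.
\end{displaymath}
For $v \in Z(S^+)(k)$ and $y \in k^{\times}$, the argument of $h$ is a zero of $S$, by \eqref{eq:orth} and (i). Since $k$ is infinite, each $H_j$ lies in $I(S^+)$. Modulo $g$ we have $H \equiv h(v+P_1(0,y))$, and so $H_0 \equiv h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}(a)]
Suppose $h \in I(S)$ for an $(e,\rho)$-bounded system $S$. Let $g_1,\ldots,g_R$ be the forms removed in Lemma~\ref{lem:count}. Their degrees are invertible in $k$, and $I(\emptyset)=0$. So Lemma~\ref{lem:ideal} gives $h \in (g_1,\ldots,g_R)$. As the $g_i$ have degree $<e$, we get $\str(h) \le R \le L(e,\rho)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}: characteristic \texorpdfstring{$p$}{p}} \label{s:p}

\subsection{Overview}

In this section $k$ has characteristic $p>0$, and $K$ is a separable closure of $k$. When $q>1$, absorbing a value of $g$ requires $q$th roots, and the proof of Lemma~\ref{lem:ideal} breaks down. These roots can be taken along a curve, after substituting $t^q$ for its parameter. We use this to move the problem from $k$ to $K$, where we solve it by counting points over finite fields. Since $K/k$ is separable algebraic, a basis of $k$ over $k^q$ is also a basis of $K$ over $K^q$.

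\subsection{Construction of curves}

Let $S$ be a system. Call $z \in V \otimes K$ \emph{$S$-accessible} if the following holds: for every $\tau \in K$ with $z \in V \otimes k(\tau)$ and every $m \ge 1$, there is a zero $\gamma \in V \otimes k[t]$ of $S$ with $\gamma \equiv z \bmod (t-\tau)^m$.

\begin{lemma} \label{lem:access}
Every point is $\emptyset$-accessible. In the setting of Lemma~\ref{lem:remove}, if $z$ is $S^+$-accessible and $g(z)=0$, then $z$ is $S$-accessible.
\end{lemma}

\begin{proof}
Let $\tau$ and $m$ be given, and let $\pi$ be the minimal polynomial of $\tau$ over $k$. It has a simple root at $\tau$. So $k[t]/(\pi^m) \to k(\tau)[t]/(t-\tau)^m$ is injective, and hence bijective by dimension. This proves the first statement.

For the second, put $m'=me/q$. By separability $k(\tau^q)=k(\tau)$, so $S^+$ has a zero $\gamma_0 \in V \otimes k[t]$ with $\gamma_0 \equiv z \bmod (t-\tau^q)^{m'}$. Then $\gamma(t)=\gamma_0(t^q)$ is congruent to $z$ modulo $(t-\tau)^{qm'}$. Extend $b_1,\ldots,b_s$ to a basis of $k$ over $k^q$. Since $g(\gamma) \in k[t^q]$, we can write
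\begin{displaymath}
g(\gamma)=\sum_i b_ic_i^q, \qquad c_i \in k[t].
\end{displaymath}
By Lemma~\ref{lem:remove}(ii), the $c_i$ with $i>s$ vanish at all points of $k$, and so are zero.

As $g(z)=0$, the polynomial $g(\gamma)$ vanishes to order at least $qm'$ at $\tau$. The $b_i$ are linearly independent over $K^q$, so the terms of lowest order at $\tau$ in $\sum_i b_ic_i^q$ cannot cancel. Hence $\pi^{m'}$ divides each $c_i$. By \eqref{eq:orth} and Lemma~\ref{lem:remove}(i),
\begin{displaymath}
\gamma+\sum_{i=1}^s P_i\big(-c_i/\pi^{m'-m},\,\pi^m\big)
\end{displaymath}
is a zero of $S$. It is congruent to $z$ modulo $(t-\tau)^m$.
\end{proof}

\subsection{Separably closed fields}

We use two known results. The first is an estimate of Hooley and Katz \cite{Hooley}, in the uniform form of \cite{GL}: if $X \subset \bP^b$ is a hypersurface of degree $e$ over $\bF_Q$ with finite singular locus, and $b \ge 3$, then
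\begin{equation} \label{eq:hooley}
\#X(\bF_Q)=\#\bP^{b-1}(\bF_Q)+O_{b,e}(Q^{b/2}).
\end{equation}
The second is a theorem of Ershov \cite{Ershov}: two separably closed fields of characteristic $p$ with the same finite value of $[K:K^p]$ are elementarily equivalent.

\begin{lemma} \label{lem:sep}
Let $K$ be any separably closed field of characteristic $p$ with $[K:K^p]=p^{\mu}$. Let $h$ be a form over $K$ of degree $e \ge 2$, and let $g_1,\ldots,g_R$ be forms of degree $<e$. If $h$ vanishes on $Z(\ul{g})(K)$, then $\Brk(h) \le 2e^{\mu}R$.
\end{lemma}

\begin{proof}
Put $b=\Brk(h)$ and $\bF=\ol{\bF}_p$. If $R=0$ then $h=0$, so we may assume $R \ge 1$ and $b \ge 3$.

\textit{Case 1: $K=\bF$.} Restrict to a general subspace of dimension $b$. By Bertini's theorem, $h$ then defines a smooth hypersurface in $\bP^{b-1}$. Let $\bF_Q$ contain all the coefficients. For $\lambda \in \bF_Q^R$ and $c \in \{0,1\}$, let $X_{\lambda,c} \subset \bP^b$ be the projective closure of $h+\sum_i \lambda_ig_i=c$. Its section at infinity is the smooth hypersurface $h=0$, so its singular locus is finite. We have
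\begin{displaymath}
\sum_{\lambda} \big(\#X_{\lambda,0}(\bF_Q)-\#X_{\lambda,1}(\bF_Q)\big)=Q^R \cdot \#Z(\ul{g})(\bF_Q).
\end{displaymath}
Indeed, the points at infinity cancel, as do the affine points where $\ul{g} \ne 0$. A point where $\ul{g}=0$ has $h=0$, and contributes $Q^R$. By \eqref{eq:hooley}, $\#Z(\ul{g})(\bF_Q)=O(Q^{b/2})$. The Lang--Weil estimate now gives $b-R \le \dim Z(\ul{g}) \le b/2$, so $b \le 2R$.

\textit{Case 2: $K$ arbitrary.} Birch rank is a constructible function of the coefficients. So, for fixed degrees and a fixed number $n$ of variables, the lemma is a first-order statement about $K$. By Ershov's theorem, we may take $K$ to be the separable closure of $\bF(t_1,\ldots,t_{\mu})$.

Let $A \subset K$ be the $\bF$-algebra generated by the coefficients of $h$ and $\ul{g}$. Let $A_m$ be the $\bF$-span of the products of at most $m$ coefficients, and put $a_m=\dim A_m$. For large $m$, this is a polynomial in $m$ of degree $\dim A \le \mu$.

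The $\bF$-algebra maps $\pi \colon A \to \bF$ with $\Brk(\pi h)=b$ are Zariski dense in $\operatorname{Spec} A$. As $A$ is a domain, we can choose $a_m$ of them, say $\pi_i$, that together give an isomorphism $A_m \to \bF^{a_m}$. On the $\bF$-vector space $A_m^n$, consider the form $H(x)=\sum_i \pi_i(h(x))$. It is the sum of the forms $\pi_ih$ in disjoint sets of variables, so $\Brk(H)=a_mb$. Each $g_j(x)$ lies in $A_{em}$. Hence $\ul{g}(x)=0$ amounts to at most $Ra_{em}$ homogeneous equations of degree $<e$ over $\bF$, and $H$ vanishes on their solutions. Case~1 gives $a_mb \le 2Ra_{em}$. Now let $m \to \infty$.
\end{proof}

\subsection{Completion of proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}(b)]
Suppose $h \in I(S)$ for an $(e,\rho)$-bounded system $S$. Let $g_1,\ldots,g_R$ be the forms removed in Lemma~\ref{lem:count}, and let $z \in Z(\ul{g})(K)$. Applying Lemma~\ref{lem:access} to the removals in reverse order shows that $z$ is $S$-accessible. By the primitive element theorem, $z=\gamma(\tau)$ for some $\tau \in K$ and some zero $\gamma \in V \otimes k[t]$ of $S$. The polynomial $h(\gamma)$ vanishes on $k$, so it is zero, and $h(z)=0$. Lemma~\ref{lem:sep} gives $\Brk(h) \le 2e^{\mu}R \le 2e^{\mu}L(e,\rho)$.
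\end{proof}

\section{Proof of Proposition~\ref{prop:key}: the Brauer constant} \label{s:transfer}

\subsection{Set-up}

Let $h$ and $\nu$ be as in Proposition~\ref{prop:key}(c), and let $S$ be an $(e,\rho)$-bounded system on $V$. Put $m=2e^2\rho$ and $U=k^m$, so that $\nu=\nu_k(e-1,m^e)$. Systems of linear forms show that $\nu \ge m^e>m$. Write $t_a=\dim \cP_a(U)$. Then $t_a \le m^a$, and
\begin{equation} \label{eq:ratio}
\frac{t_{a-1}}{t_a}=\frac{a}{m+a-1} \le \frac{e}{m} \qquad (1 \le a \le e).
\end{equation}

\subsection{Prescribing derivatives}

\begin{lemma} \label{lem:iota}
Let $W$ be a vector space of dimension $\le \nu+1$. There is a linear map $\iota \colon U \oplus W \to V$ such that $S$ vanishes on $\iota(U)$ and the map
\begin{equation} \label{eq:onto}
V \to \cP_{e-1}(U \oplus W), \qquad v \mapsto Dh(v,\iota(\cdot)),
\end{equation}
is surjective.
\end{lemma}

\begin{proof}
We work in $\Hom(U \oplus W,V)$. The first condition is given by at most $\sum_{l<e} \rho^{e-l}m^l \le m^e$ forms of degree $<e$. By Proposition~\ref{prop:codim}, the closure of its rational solutions has codimension $\le \nu$. It thus suffices to show that the closed locus $Y$ where \eqref{eq:onto} is not surjective has codimension $>\nu$. For this we work over $\ol{k}$.

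For a nonzero functional $\theta$ on $\cP_{e-1}(U \oplus W)$, let $Y_{\theta}$ be the cone of those $\iota$ with $\theta(\partial_ih \circ \iota)=0$ for all $i$. By the assumption on the characteristic, powers of linear forms span $\cP_{e-1}(U \oplus W)$. So there is a linear form $\lambda$ with $\theta(\lambda^{e-1}) \ne 0$. The maps $\lambda(\cdot)x$, with $x \in V$, form a linear subspace isomorphic to $V$, which meets $Y_{\theta}$ in the locus where all $\partial_ih$ vanish. As $Y_{\theta}$ is a cone, its codimension is at least $\Brk(h)$.

The locus $Y$ is the union of the $Y_{\theta}$. Here $\theta$ varies in a space of dimension at most $(m+\nu+1)^{e-1} \le (2\nu)^{e-1}$. Hence $Y$ has codimension at least $\Brk(h)-(2\nu)^{e-1}>\nu$.
\end{proof}

\subsection{Completion of proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}(c)]
Call a system \emph{small} if its members have degree $<e$, and fewer than $t_{e-j}$ of them have degree $j$, for each $1 \le j<e$. A small system has at most $m^e$ members, so an anisotropic one has at most $\nu$ variables. Choose a small anisotropic system with as many variables as possible. Adjoin a new variable, and add that variable to the system as a linear form. We obtain a space $W$ of dimension $\le \nu+1$ and a system $T$ on $W$ such that:
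\begin{enumerate}[(i)]
\item $T$ is anisotropic, and has at most $t_{e-j}$ members of degree $j$ for each $1 \le j<e$;
\item every small system on $W$ has a non-trivial rational zero.
\end{enumerate}

By (i), we can assign to the forms $\tau \in T$ distinct monomials $u^{\alpha(\tau)}$ on $U$, of degree $e-\deg \tau$. Put
\begin{displaymath}
G(u,w)=\sum_{\tau \in T} u^{\alpha(\tau)}\tau(w).
\end{displaymath}
This is a form of degree $e$ on $U \oplus W$, and $G(\cdot,w) \ne 0$ for every nonzero $w \in W$. As $G$ vanishes on $U$, we can write $G=\sum_i w_iG_i$ with $G_i \in \cP_{e-1}(U \oplus W)$. Take $\iota$ as in Lemma~\ref{lem:iota}, and let $v_i \in V$ map to $G_i$ under \eqref{eq:onto}. The linear map $\beta(w)=\sum_i w_iv_i$ then satisfies
\begin{equation} \label{eq:encode}
Dh(\beta(w),\iota(u,w))=G(u,w).
\end{equation}

For $g \in S$, expand $g(x\beta(w)+\iota(u,yw))$ as a polynomial in $u$, $x$ and $y$. The terms free of $x$ and $y$ vanish, since $S$ vanishes on $\iota(U)$. The coefficient of a monomial of degree $j \ge 1$ in $(x,y)$ is a form of degree $j$ in $w$. Let $T'$ be the system of all these coefficients. By \eqref{eq:ratio}, the number of its members of degree $j$ is at most
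\begin{displaymath}
(j+1)\sum_{l=j}^{e-1} \rho^{e-l}t_{l-j} \le e\,t_{e-j}\sum_{i \ge 1} \Big(\frac{e\rho}{m}\Big)^i=\frac{e}{2e-1}\,t_{e-j}<t_{e-j}.
\end{displaymath}
So $T'$ is small, and by (ii) it has a nonzero zero $w \in W$.

Choose $u \in U$ with $G(u,w) \ne 0$. By the definition of $T'$, the system $S$ vanishes on the span of $\beta(w)$ and $\iota(u,w)$. By \eqref{eq:encode}, the form $h$ is not identically zero on this span. Since $k$ is infinite, $S$ has a rational zero at which $h$ is nonzero.
\end{proof}

\end{document}
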